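\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\Orth{\mathrm{O}}
\newcommand\SO{\mathrm{SO}}
\newcommand\id{\mathrm{id}}
\newcommand\bs{\backslash}
\newcommand\turn{\circlearrowleft}
\newcommand\grp[1]{{\setlength{\fboxsep}{1.5pt}\boxed{\vphantom{/}#1}}}
\newcommand\fam[3]{\grp{#1}^{\mathbf{#2}}_{#3}}
\renewcommand\arraystretch{1.35}

\title{A Short Proof of the Classification\\ of the 4-Dimensional Point Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
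We derive the list of finite subgroups of $\Orth(4)$, in the form given by
Rastanawi and Rote, and show that it has no omissions and no repetitions. The
proof uses neither an earlier list nor a computer. The 46 polyhedral and axial
groups are read off from eight groups of order at most 12. The duplications
among the toroidal groups are settled by a rule for choosing the invariant
torus.
\end{abstract}

\section{Introduction and Results}

The finite subgroups of $\Orth(4)$ are known as the \emph{4-dimensional point
groups}. The following form of their classification is due to Rastanawi and
Rote \cite[Theorem~1.1]{RR}.

\begin{theorem}\label{main}
Every finite subgroup of $\Orth(4)$ is conjugate under $\SO(4)$ to exactly one
group in the following list:
\begin{itemize}
\item 25 polyhedral groups (Table~\ref{tab:polyhedral});
\item 21 axial groups, of which 7 are pyramidal, 7 prismatic and 7 hybrid
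  (Section~\ref{sec:axial});
\item the tubical groups, in 11 left one-parameter families
  (Table~\ref{tab:tubical}) and their 11 mirror images;
\item the toroidal groups, in 25 families (Table~\ref{tab:toroidal}, with the
  restrictions in its last column): 2 with three parameters, 19 with two, and 4
  with one.
\end{itemize}
\end{theorem}

The groups and parameter ranges are exactly those of \cite{RR}. There, the
polyhedral and tubical groups are taken from the classic lists. Since the
literature has no detailed derivation of the groups with orientation-reversing
elements, that part is confirmed by enumerating subgroups on a computer. The
duplications among toroidal groups are recorded in a table of some sixty
conjugations, found by computer search and tested for parameters up to~100. Two
ideas let us do without the lists and the computations.

\paragraph{Elements of odd order.}
The classic approach has three stages: find the rotation groups containing
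$-\id$, then their index-2 subgroups without $-\id$, then the
orientation-reversing extensions of both. For the polyhedral and axial groups we
start from the subgroup $K$ generated by the elements of odd order. It does not
change in the second and third stage, and there are only eight possibilities for
it. Each has index at most 12 in its normalizer $N$, and the point groups
correspond to the 2-subgroups of $N/K$. The counts come out as
\[
25=2+2+2+9+5+5,\qquad 21=5+16 .
\]

\paragraph{Choosing the torus.}
A toroidal group is described by its action on an invariant torus, and
duplications arise when there are several such tori. We attach two sign
characters to each torus. They single out a preferred torus, and the
restrictions on the parameters say that the torus in use is a preferred one.
This leaves a single coincidence, between two descriptions of a group of
order~16.

\section{Point groups}

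\subsection{The 4-dimensional orthogonal transformations}

We identify $\R^4$ with the quaternions. Each \emph{rotation}, that is, each
element of $\SO(4)$, has the form $[l,r]\colon x\mapsto lx\bar r$ with unit
quaternions $l,r$, which are unique up to a common sign \cite[\S4.1]{CS}. The
\emph{left rotations} $[l,1]$ commute with the \emph{right rotations} $[1,r]$.
The map ${*}\colon x\mapsto\bar x$ reverses orientation, and
${*}[l,r]{*}=[r,l]$.

Let $[l]\in\SO(3)$ be the map $x\mapsto lx\bar l$ on the pure quaternions. For a
pure unit quaternion $p$, the map $[\exp\alpha p]$ turns by $2\alpha$ about the
line $\R p$. The homomorphism
\[
\pi\colon\SO(4)\to\SO(3)\times\SO(3),\qquad [l,r]\mapsto([l],[r])
\]
is onto, with kernel $\{\pm\id\}$. Thus rotations act on two copies $E_L,E_R$ of
$\R^3$. We extend this action to $\Orth(4)$ by letting $*$ exchange the copies.

For a point group $G$ we put $G^+=G\cap\SO(4)$. The group is \emph{chiral} if
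$G=G^+$, and \emph{achiral} otherwise.

\subsection{Point groups in 3-space}

Up to conjugacy, the finite subgroups of $\SO(3)$ are the cyclic groups $C_n$
($n\ge1$), the dihedral groups $D_{2n}$ of order $2n$ ($n\ge2$), and the three
\emph{Platonic} groups $T\cong A_4$, $O\cong S_4$, $I\cong A_5$
\cite[Chapter~3]{CS}. We write $V=D_4$ and arrange that $V<T<O$. We use these
standard facts.
\begin{itemize}
\item The Platonic groups are exactly those without an invariant line.
\item Their only proper nontrivial normal subgroups are $V$ in $T$, and $V$ and
  $T$ in $O$.
\item In $\SO(3)$, the groups $T$ and $I$ have trivial centralizers, and their
  normalizers are $O$ and $I$.
\item Conjugation by $O$ induces all automorphisms of $T$, of $T/V\cong C_3$ and
  of $O/V\cong D_6$.
\item The inner automorphisms of $I$ have index 2 in
  $\operatorname{Aut}I\cong S_5$. We fix an outer automorphism
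  $a\mapsto a^\dagger$ of order~2.
\end{itemize}

\subsection{The classic approach to the classification}

The \emph{left and right group} $L$ and $R$ of $G$ are the two projections of
$\pi(G^+)$. They have the normal subgroups
$L_0=\{a\mid(a,1)\in\pi(G^+)\}$ and $R_0=\{b\mid(1,b)\in\pi(G^+)\}$.
Goursat's Lemma \cite{Goursat} says that
\begin{equation}\label{goursat}
\pi(G^+)=\{\,(a,b)\in L\times R\mid\Phi(aL_0)=bR_0\,\}
\end{equation}
for an isomorphism $\Phi\colon L/L_0\to R/R_0$, and that any such data define a
subgroup of $L\times R$. Since $[p,\pm1]^2=-\id$ for pure $p$, we have:
\begin{equation}\label{diploid}
\text{if $L_0$ or $R_0$ has even order, then $-\id\in G$.}
\end{equation}
Apart from textbook algebra, the proof assumes nothing further.

\subsection{Previous classifications}

\begin{itemize}
\item Goursat \cite{Goursat}, in 1889, treated the groups containing $-\id$.
  Threlfall and Seifert \cite{TS}, in 1931 and 1933, treated all chiral groups.
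  Section~\ref{sec:tubical} is their argument, which is already short for the
  tubical groups.
\item Du Val \cite{DuVal}, in 1964, and Conway and Smith \cite{CS}, in 2003, gave
  lists that include the achiral groups. Except for the toroidal groups, we use
  the names of \cite{CS}.
\item Rastanawi and Rote \cite{RR}, in 2022, corrected these lists and described
  the toroidal groups as wallpaper groups. The four classes, and the names and
  parameters of the toroidal groups, are theirs.
  Sections~\ref{sec:symmetries} and~\ref{sec:families} condense their derivation
  by standard plane crystallography. Section~\ref{sec:dup} refines their practice
  of preferring the description with more translations. We do not rederive their
  dictionaries between the various notations.
\end{itemize}

\subsubsection{Related work}

Dunbar \cite{Dunbar} observed that $L$ and $R$ determine whether a Hopf
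fibration is invariant; the axes below express the same fact. Starting from the
list of chiral groups, Mecchia and Seppi computed their normalizers \cite{MS1}
and the inequivalent Seifert fibrations of the quotients $S^3/G$ \cite{MS2}. The
latter problem is a close relative of the chiral half of Section~\ref{sec:dup}.
That $C_2$ and $V$ cause coincidences is noted in \cite{CS,MS1,RR}. The subgroup
generated by the elements of odd order is the subgroup $O^2(G)$ of finite group
theory. Locating a linear group in the normalizer of a known normal subgroup is
an old technique, used for example by Blichfeldt \cite{Blichfeldt}.

\section{Classification of the point groups}

We separate three cases.
\begin{enumerate}
\item Exactly one of $L,R$ is Platonic. Then $G$ is \emph{tubical}
  (Section~\ref{sec:tubical}).
\item Neither is Platonic. Then $G$ is \emph{toroidal}
  (Section~\ref{sec:toroidal}).
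\item Both are Platonic. Then $G$ is \emph{axial} if it has an invariant line in
  $\R^4$, and \emph{polyhedral} otherwise (Sections~\ref{sec:polyhedral}
  and~\ref{sec:axial}).
\end{enumerate}
An achiral group exchanges $E_L$ and $E_R$, so it has $L\cong R$. In particular,
tubical groups are chiral.

\subsection{The Clifford torus}

A \emph{Clifford torus} consists of the points of $S^3$ that are equally far from
a 2-plane and from its orthogonal complement. It determines this pair of planes.
The planes are the eigenspaces of two opposite involutions in $\SO(4)$, and the
involutions other than $-\id$ are the maps $[p,q]$ with $p,q$ pure. Hence
Clifford tori correspond to pairs of lines $\R p\subset E_L$, $\R q\subset E_R$,
and the correspondence respects the action of $\Orth(4)$.

A \emph{left axis} of $G$ is a $G^+$-invariant line in $E_L$. The group $G^+$
acts on it by a homomorphism $G^+\to\{\pm1\}$, the \emph{sign} of the axis. Right
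axes and their signs are defined in the same way.

\begin{lemma}\label{tori}
If $G$ is chiral, its invariant tori are all pairs of a left and a right axis.
If $e\in G\setminus G^+$, they are the pairs $(\ell,e\ell)$, where $\ell$ is any
left axis. In particular, $G$ is toroidal if and only if it has an invariant
torus.
\end{lemma}
\begin{proof}
The chiral case is immediate. In the achiral case, $e$ must exchange the two
lines. Conversely, $e\ell$ is a right axis because $G^+$ is normal, and
$e^2\ell=\ell$ because $e^2\in G^+$.
\end{proof}

\section{The tubical groups}\label{sec:tubical}

Conjugation by $*$ exchanges $L$ and $R$, so it suffices to treat the \emph{left}
tubical groups, where $L$ is Platonic.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
name & $(L,L_0)$ & $(R,R_0)$ & quotient & range\\\hline
$\pm[X\times C_n]$, \ $X=T,O,I$ & $(X,X)$ & $(C_n,C_n)$ & $1$ & $n\ge1$\\
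$\pm[X\times D_{2n}]$, \ $X=T,O,I$ & $(X,X)$ & $(D_{2n},D_{2n})$ & $1$ & $n\ge2$\\
$\pm\frac12[O\times C_{2n}]$ & $(O,T)$ & $(C_{2n},C_n)$ & $C_2$ & $n\ge1$\\
$\pm\frac12[O\times D_{2n}]$ & $(O,T)$ & $(D_{2n},C_n)$ & $C_2$ & $n\ge2$\\
$\pm\frac12[O\times\overline D_{4n}]$ & $(O,T)$ & $(D_{4n},D_{2n})$ & $C_2$ & $n\ge2$\\
$\pm\frac13[T\times C_{3n}]$ & $(T,V)$ & $(C_{3n},C_n)$ & $C_3$ & $n\ge1$\\
$\pm\frac16[O\times D_{6n}]$ & $(O,V)$ & $(D_{6n},C_n)$ & $D_6$ & $n\ge1$\\\hline
\end{tabular}
\caption{The 11 families of left tubical groups. The order is $2\,|L|\,|R_0|$.}
\label{tab:tubical}
\end{table}

\begin{proposition}\label{prop:tubical}
Table~\ref{tab:tubical} lists every left tubical group exactly once.
\end{proposition}
\begin{proof}
The quotient $L/L_0\cong R/R_0$ is cyclic or dihedral, so $L_0\ne1$. Hence
$(L,L_0)$ is one of the pairs in the table. By \eqref{diploid}, $G$ is the full
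preimage of the group \eqref{goursat}. The choice of $\Phi$ does not matter,
since all automorphisms of these quotients $L/L_0$ are induced by rotations. So
the conjugacy classes of groups $G$ correspond to the conjugacy classes of pairs
$(L,L_0)$ and $(R,R_0)$ with isomorphic quotients.

If $R$ is cyclic, $R_0$ is determined by its index. In $D_4$, the three subgroups
of order 2 are conjugate under $T$. In $D_{2k}$ with $k\ge3$, a proper normal
subgroup is either a subgroup of $C_k$, with quotient $C_2$ or dihedral, or one
of the two subgroups $D_k$ that exist for even $k$. These two are conjugate under
$D_{4k}$. This gives the pairs $(R,R_0)$ in the table.
\end{proof}

\section{The toroidal groups}\label{sec:toroidal}

We first classify the pairs consisting of a group and an invariant torus. In
Section~\ref{sec:dup} we select one description for each group.

\subsection{Symmetries of the torus}\label{sec:symmetries}

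A rotation moves any Clifford torus to the one with axes $(\R i,\R i)$. Its
planes are $\CC$ and $\CC j$, and its points are $z_1+z_2j$ with
\[
(z_1,z_2)=\tfrac1{\sqrt2}(e^{2\pi ix},e^{2\pi iy}),\qquad (x,y)\in\R^2/\Z^2 .
\]
Its stabilizer is generated by $\Orth(2)\times\Orth(2)$ and the exchange
$z_1\leftrightarrow z_2$. In the coordinates $w=(x,y)$, this is the group of all
maps $w\mapsto Aw+t$ whose \emph{directional part} $A$ lies in the symmetry group
$\Delta$ of the square. The reflections in $\Delta$ are
\[
\sigma_{|}(x,y)=(-x,y),\quad \sigma_{-}(x,y)=(x,-y),\quad
\sigma_{/}(x,y)=(y,x),\quad \sigma_{\bs}(x,y)=(-y,-x).
\]
The map is a rotation of $\R^4$ if and only if
$A\in\{\pm1,\sigma_{/},\sigma_{\bs}\}$. Multiplying out shows that
\begin{equation}\label{translation}
\text{the translation by $(x,y)$ is }\ [e^{\pi i(x+y)},\,e^{\pi i(y-x)}].
\end{equation}

Let $G$ be a finite subgroup of the stabilizer, and let $\hat G$ consist of all
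maps $w\mapsto Aw+t$ of $\R^2$ that induce elements of $G$. The directional parts
form a group $P\le\Delta$. The translations in $\hat G$ form a $P$-invariant
lattice $\Lambda\supseteq\Z^2$. We give a reflection $\sigma\in P$ the
\emph{letter} $\mathbf m$ if $\hat G$ contains a reflection with directional part
$\sigma$, and the letter $\mathbf g$ otherwise. Reflections that are conjugate in
$P$ have the same letter.

\begin{lemma}\label{lattice}
Let a lattice $\Lambda\supseteq\Z^2$ be invariant under a reflection
$\sigma\in\Delta$. Let $u$ and $v$ be shortest nonzero vectors of $\Lambda$ with
$\sigma u=u$ and $\sigma v=-v$. Then $\Lambda$ is either $\langle u,v\rangle$
(\emph{rectangular}) or $\langle u,v,\frac{u+v}2\rangle$ (\emph{rhombic}). If
$\Lambda$ belongs to $\hat G$ and $\sigma\in P$, then exactly one of the
following holds:
\begin{itemize}
\item $\sigma$ has the letter $\mathbf m$;
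\item $\Lambda$ is rectangular, and $\hat G$ contains a glide reflection with
  directional part $\sigma$ and glide vector $u/2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $w\in\Lambda$ we have $w+\sigma w\in\Z u$ and $w-\sigma w\in\Z v$. So
$\Lambda\subseteq\langle u/2,v/2\rangle$, while $u/2,v/2\notin\Lambda$. This
leaves the two lattices. An element of $\hat G$ with directional part $\sigma$ is
a reflection in a line followed by a translation $\tau u$ along it. Squaring
gives $2\tau\in\Z$. Composing with the translations in $\Lambda$ makes $\tau$ run
through a coset of $\Z$ in the rectangular case, and of $\frac12\Z$ in the rhombic
case.
\end{proof}

\begin{lemma}\label{data}
Up to conjugation by a translation, $G$ is determined by $P$, $\Lambda$ and the
letters. Every $P\le\Delta$ occurs with every $P$-invariant lattice
$\Lambda\supseteq\Z^2$. The letter can be chosen freely for each conjugacy class
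of reflections in $P$ for which $\Lambda$ is rectangular.
\end{lemma}
\begin{proof}
If $P$ contains no reflection, it is generated by a plane rotation $A$. Put the
origin at a fixed point of an element of $\hat G$ with directional part $A$. Then
$\hat G=\Lambda\rtimes P$, and this group always exists.

Otherwise $P$ is generated by one or two reflections $\sigma_\nu$, one from each
conjugacy class. Choose $g_\nu\in\hat G$ with directional part $\sigma_\nu$ and
glide vector $0$ or $u_\nu/2$, according to the letter. Their lines are not
parallel, so we can put the origin on all of them. This determines the $g_\nu$,
and they generate $\hat G$ together with $\Lambda$.

Conversely, maps $g_\nu$ defined in this way normalize $\Lambda$ and satisfy
$g_\nu^2\in\Lambda$. If there are two, $g_1g_2$ is a plane rotation of the same
order as $\sigma_1\sigma_2$. So the defining relations of $P$ hold modulo
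$\Lambda$, and no further translations are generated.
\end{proof}

\subsection{Overview of the toroidal groups}\label{sec:families}

In Table~\ref{tab:toroidal}, the boxed symbol gives the \emph{type}, that is, the
group $P$. The superscript $\mathbf p$ or $\mathbf c$ stands for a rectangular or
a rhombic lattice. The letters follow in the order of the listed generators of
$P$, except that $\mathbf{p4gm}$ only says that one letter is $\mathbf g$. An
\emph{entry} is a family together with parameters that satisfy the column
``range''. We ignore the last column for now.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|l|c|l|l|}
\hline
$P$ & families & order & range & restriction\\\hline
$1$ & $\grp{1}^{(s)}_{m,n}$ & $mn$ & $-\frac m2\le s\le\frac{n-m}2$ & \\
$\{\pm1\}$ & $\grp{\cdot}^{(s)}_{m,n}$ & $2mn$ & $-\frac m2\le s\le\frac{n-m}2$
  & $(m,n)\ne(1,1),(2,1)$\\\hline
$\langle\sigma_{\bs}\rangle$ & $\fam{\bs}{pm}{m,n}$ & $mn$ & $m,n$ even & $m,n\ge4$\\
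 & $\fam{\bs}{pg}{m,n}$ & $mn$ & $m,n$ even & $m\ge4$\\
 & $\fam{\bs}{cm}{m,n}$ & $2mn$ & $m-n$ even & $m\ge3$, $n\ge2$\\\hline
$\langle\sigma_{/}\rangle$ & $\fam{/}{pm}{m,n}$ & $mn$ & $m,n$ even & $m,n\ge4$\\
 & $\fam{/}{pg}{m,n}$ & $mn$ & $m,n$ even & $n\ge4$\\
 & $\fam{/}{cm}{m,n}$ & $2mn$ & $m-n$ even & $m\ge2$, $n\ge3$\\\hline
$\langle\sigma_{/},\sigma_{\bs}\rangle$
 & $\fam{\times}{p2mm}{m,n}$, $\fam{\times}{p2mg}{m,n}$ & $2mn$ & $m,n$ even & $m,n\ge4$\\
 & $\fam{\times}{p2gm}{m,n}$, $\fam{\times}{p2gg}{m,n}$ & $2mn$ & $m,n$ even & $m,n\ge4$\\
 & $\fam{\times}{c2mm}{m,n}$ & $4mn$ & $m-n$ even & $m,n\ge3$\\\hline
$\langle\sigma_{|}\rangle$ & $\fam{|}{pm}{m,n}$, $\fam{|}{pg}{m,n}$ & $2mn$ & & \\
 & $\fam{|}{cm}{m,n}$ & $4mn$ & & \\\hline
$\langle\sigma_{|},\sigma_{-}\rangle$
 & $\fam{+}{p2mm}{m,n}$, $\fam{+}{p2gg}{m,n}$ & $4mn$ & $m\ge n$ & $(m,n)\ne(1,1)$\\
 & $\fam{+}{p2mg}{m,n}$ & $4mn$ & & $(m,n)\ne(1,1)$\\
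 & $\fam{+}{c2mm}{m,n}$ & $8mn$ & $m\ge n$ & $(m,n)\ne(1,1)$\\\hline
$C_4$ & $\grp{\turn}_{a,b}$ & $4(a^2+b^2)$ & $a\ge b\ge0$
  & $(a,b)\ne(1,0),(1,1),(2,0)$\\\hline
$\Delta$ & $\fam{\ast}{p4mmU}{n}$, $\fam{\ast}{p4gmU}{n}$ & $8n^2$ & & $n\ge3$\\
 & $\fam{\ast}{p4mmS}{n}$, $\fam{\ast}{p4gmS}{n}$ & $16n^2$ & & $n\ge2$\\\hline
\end{tabular}
\caption{The 25 families of toroidal groups. All parameters are integers, with
$m,n,a\ge1$. Subscripts that must be even are written as $2m,2n$ in \cite{RR}.}
\label{tab:toroidal}
\end{table}

\begin{proposition}\label{prop:pairs}
Up to rotations, the pairs consisting of a point group and an invariant torus
correspond bijectively to the entries of Table~\ref{tab:toroidal}.
\end{proposition}
\begin{proof}
We must list the data of Lemma~\ref{data} up to conjugation by
$\{\pm1,\pm\sigma_{/}\}$. Conjugation by $-1$ or by an element of $P$ does not
change the data. So only $\sigma_{/}$ matters, and only if $P$ contains neither
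$\sigma_{/}$ nor $\sigma_{\bs}=-\sigma_{/}$. We go through the ten subgroups
of~$\Delta$.

\emph{$P=1$ or $\{\pm1\}$.} Let $(\frac1m,\frac1m)$ generate the part of
$\Lambda$ on the diagonal, and let $\frac1n\Z$ be the set of values of $x-y$ on
$\Lambda$. A second basis vector is $(\frac1n+t,t)$, with $t$ unique modulo
$\frac1m$. The condition $(1,0)\in\Lambda$ means that $t=\frac s{mn}$ with an
integer $s$, which is unique modulo $n$. The reflection $\sigma_{/}$ replaces $s$
by $-m-s$. Each orbit under $s\mapsto s+n$ and $s\mapsto-m-s$ meets the interval
$[-\frac m2,\frac{n-m}2]$ once.

\emph{$P=\langle\sigma_{\bs}\rangle$, $\langle\sigma_{/}\rangle$ or
$\langle\sigma_{/},\sigma_{\bs}\rangle$.} The two vectors of Lemma~\ref{lattice}
are
\begin{equation}\label{slanted}
(\tfrac1m,\tfrac1m)\quad\text{and}\quad(\tfrac1n,-\tfrac1n).
\end{equation}
In this basis, $(1,0)$ has the coefficients $\frac m2,\frac n2$. So
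$\Lambda\supseteq\Z^2$ means that $m,n$ are even in the rectangular case, and
that $m-n$ is even in the rhombic case.

\emph{$P=\langle\sigma_{|}\rangle$, $\langle\sigma_{-}\rangle$ or
$\langle\sigma_{|},\sigma_{-}\rangle$.} The two vectors are $(0,\frac1m)$ and
$(\frac1n,0)$, with arbitrary $m,n$. Conjugation by $\sigma_{/}$ turns the second
group into the first. For the third group, it exchanges $m$ with $n$ and
exchanges the two letters.

\emph{$P=C_4$ or $\Delta$.} Identify $\R^2$ with $\CC$. Then $\Lambda$ is a
fractional ideal of $\Z[i]$ containing 1, so $\Lambda=\gamma^{-1}\Z[i]$ for a
Gaussian integer $\gamma\ne0$, unique up to units. The reflection $\sigma_{/}$
replaces $\gamma$ by $\bar\gamma$. This leaves $\gamma=a-bi$ with $a\ge b\ge0$.
For $P=\Delta$, the lattice must be invariant under $\sigma_{/}$, so $\gamma=n$
(case~U) or $\gamma=n-ni$ (case~S). In case~U it is rectangular for $\sigma_{|}$
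and rhombic for $\sigma_{/}$. In case~S it is the other way round. Each time, one
letter is free.
\end{proof}

\subsection{Duplications}\label{sec:dup}

Fix a toroidal group $G$. Each of its invariant tori has an entry. We call an
entry \emph{retained} if it satisfies the last column of
Table~\ref{tab:toroidal}.

\begin{proposition}\label{prop:dup}
Among the entries of the invariant tori of $G$, exactly one is retained.
\end{proposition}

\subsubsection{Principal axes}

A rotation of 3-space of order at least 3 has only one invariant line. Hence
there is a single left axis, except in three cases:
\begin{itemize}
\item $L=1$. Every line is an axis, with trivial sign.
\item $L=C_2$. The line fixed by $L$ has trivial sign, and the lines perpendicular
  to it share one nontrivial sign.
\item $L=V$. There are three perpendicular axes, with three different nontrivial
  signs.
\end{itemize}
Here and below, statements about the left side hold equally for the right side.

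\begin{definition}
A left axis $\R p$ is \emph{principal} if its sign is trivial or $G$ contains a
left rotation $[\exp\alpha p,1]\ne\pm\id$. An invariant torus is \emph{principal}
if both its axes are.
\end{definition}

\begin{lemma}\label{unique}
Two invariant tori have the same entry if they have the same pair of signs, or if
both are principal.
\end{lemma}
\begin{proof}
We first find a left rotation $h$ that normalizes $G^+$ and takes the first left
axis to the second. If the axes coincide, take $h=\id$. If they are distinct with
the same sign, $G^+$ acts by $\pm1$ on their plane and so fixes its unit normal
$p$. Then all $[\exp\alpha p,1]$ commute with $G^+$, and one of them serves
as~$h$.

If the axes are principal with different signs, then $L=V$, since for $L=C_2$
only the fixed line is principal. We may take the axes to be $\R i$ and $\R j$.
Then $G$ contains $H=\langle[i,1],[j,1]\rangle$, and $G^+$ is generated by $H$ and
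some right rotations. For $\omega=\frac12(-1+i+j+k)$, the rotation $[\omega,1]$
normalizes $H$, hence $G^+$, and permutes the three axes cyclically. Take a
suitable power of it.

If $G$ is chiral, choose a right rotation $h'$ for the right axes in the same way.
If $e\in G\setminus G^+$, take the right rotation $h'=ehe^{-1}$. Modulo $G^+$,
conjugation by $e$ exchanges the commuting elements $h$ and $h'$, so it fixes
$hh'$. In both cases $hh'$ normalizes $G$, and by Lemma~\ref{tori} it takes the
first torus to the second.
\end{proof}

\begin{lemma}\label{exists}
$G$ has an invariant torus that is principal or has two equal signs.
\end{lemma}
\begin{proof}
Suppose no torus is principal. By Lemma~\ref{tori} we may assume that no left
axis is principal. Then $L$ is not cyclic, so it is dihedral. Every nontrivial
normal subgroup of a dihedral group contains a nontrivial rotation about an
invariant line. Hence $L_0=1$, and the action of $G^+$ on $E_L$ factors
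through~$R$.

Let $\psi$ be the sign of any right axis. The group $\ker\psi$ acts on $E_R$ as a
cyclic group. So it acts on $E_L$ as a cyclic group $C$, which has index 2 in $L$
and is nontrivial. The line fixed by $C$ is a left axis. Its sign is nontrivial,
but trivial on $\ker\psi$, so it equals $\psi$. Thus every right sign is a left
sign, which settles the chiral case.

If $e\in G\setminus G^+$, conjugation by $e$ exchanges the set of left signs with
the set of right signs. So the two sets are equal, and $e$ acts on this set with
square the identity. The set has one or three elements, so $e$ fixes the sign of
some left axis $\ell$. Then $(\ell,e\ell)$ has equal signs.
\end{proof}

\subsubsection{Selecting the entry}

Let $\chi,\psi$ be the left and right sign of an invariant torus. Conjugating
\eqref{translation} by $g\in G^+$ shows that the directional part of $g$
multiplies $(1,1)$ by $\chi(g)$ and $(1,-1)$ by $\psi(g)$. So the translations in
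$G$ form the subgroup $\ker\chi\cap\ker\psi$, and there are three kinds of tori:
\[
\begin{array}{lll}
\text{kind A:} & \chi=\psi=1, & \text{types }\grp{1},\ \grp{|};\\
\text{kind B:} & \chi=\psi\ne1, & \text{types }\grp{\cdot},\ \grp{+},\ \grp{\turn};\\
\text{kind C:} & \chi\ne\psi, & \text{types }\grp{\bs},\ \grp{/},\ \grp{\times},\ \grp{\ast}.
\end{array}
\]
The rule behind the restrictions is to prefer A to B and B to C, and within kind
C to take a principal torus.

\begin{proof}[Proof of Proposition~\ref{prop:dup}]
We establish three claims.

\medskip\noindent
\textbf{Claim 1.} \emph{Let $\T$ be of kind B. Then $G$ also has a torus of kind A
if and only if the entry of $\T$ is $\grp{\cdot}_{1,1}$, $\grp{\cdot}_{2,1}$,
$\grp{\turn}_{1,0}$, $\grp{\turn}_{1,1}$, or one of the four entries
$\grp{+}_{1,1}$.}

A trivial sign occurs besides the nontrivial left sign $\chi$ exactly when
$L=C_2$, that is, when $\ker\chi$ acts trivially on $E_L$. The same holds on the
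right. So a torus of kind A exists if and only if $\ker\chi\subseteq\{\pm\id\}$.
This means that $\Lambda$ is $\Z^2$ or $\Z^2+\Z(\frac12,\frac12)$, which gives the
stated entries.

These entries and $\grp{\turn}_{2,0}$ are precisely the entries of kind B that are
not retained.

\medskip\noindent
\textbf{Claim 2.} \emph{If $G$ has a torus of kind B but none of kind A, it has
exactly one retained entry of kind B.}

By Claim~1, existence is in doubt only for $G=\grp{\turn}_{2,0}$. This achiral
group is generated by the maps $(z_1,z_2)\mapsto(\pm z_1,\pm z_2)$ and
$(z_1,z_2)\mapsto(\bar z_2,z_1)$. It preserves the plane where $z_1,z_2$ are real.
So it has an invariant torus whose planes are never exchanged, and this torus has
type $\grp{|}$ or $\grp{+}$. As $G$ has no torus of kind A, the type is $\grp{+}$,
and the entry is retained by Claim~1.

For uniqueness, suppose two tori of kind B have different retained entries. By
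Lemma~\ref{unique}, their signs $\theta,\theta'$ differ, so $L\cong R\cong V$. Use
the coordinates of the first torus. A translation $g\in\ker\theta$ fixes its two
axes and acts by $\theta'(g)$ on the two axes of the second torus. Thus $g=\pm\id$
or $g=\pm[i,i]$, and the second case occurs. By \eqref{translation}, $\Lambda$ is
$\frac12\Z\times\Z$, $\Z\times\frac12\Z$ or $\frac12\Z\times\frac12\Z$. The same
applies to the second torus.

The chiral entries with these lattices are $\grp{\cdot}^{(0)}_{1,2}$ and
$\grp{\cdot}^{(0)}_{2,2}$, of orders 4 and 8. The retained achiral ones are the
following.
\begin{center}\small
\begin{tabular}{|l|cccc|ccc|}
\hline
 & $\fam{+}{p2mm}{2,1}$ & $\fam{+}{p2mg}{1,2}$ & $\fam{+}{p2mg}{2,1}$
 & $\fam{+}{p2gg}{2,1}$ & $\fam{+}{p2mm}{2,2}$ & $\fam{+}{p2mg}{2,2}$
 & $\fam{+}{p2gg}{2,2}$\\\hline
order & 8 & 8 & 8 & 8 & 16 & 16 & 16\\
mirrors & 3 & 2 & 1 & 0 & 4 & 2 & 0\\\hline
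\end{tabular}
\end{center}
The last row counts the reflections in hyperplanes of $\R^4$. These are the maps
$(x,y)\mapsto(c-x,y)$ and $(x,y)\mapsto(x,c-y)$, so a first letter $\mathbf m$
contributes $n$ of them and a second letter $\mathbf m$ contributes $m$. No two
of these entries describe conjugate groups, a contradiction.

\medskip\noindent
\textbf{Claim 3.} \emph{The entry of a torus $\T$ of kind C is retained if and
only if $\T$ is principal and $G$ has no torus of kind A or B.}

Let \eqref{slanted} be the shortest vectors of $\Lambda$ on the two diagonals. For
$\grp{\ast}_k$ this means $m=n=k$ in case~U and $m=n=2k$ in case~S. By
\eqref{translation}, the left rotations about the left axis of $\T$ are the
translations $(t,t)$, and $-\id$ is $(\frac12,\frac12)$. Hence $\T$ is principal
if and only if
\begin{equation}\label{principal}
(\chi=1\ \text{ or }\ m\ge3)\quad\text{and}\quad(\psi=1\ \text{ or }\ n\ge3).
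\end{equation}
The restrictions of kind C consist of \eqref{principal} and the exclusion of
\begin{equation}\label{extra}
\fam{\bs}{pm}{m,2},\quad\fam{\bs}{cm}{m,1},\quad
\fam{/}{pm}{2,n},\quad\fam{/}{cm}{1,n}.
\end{equation}
So let $\T$ be principal. We must show that some invariant torus $\T'$ has equal
signs $\theta,\theta$ exactly in the cases \eqref{extra}.

Suppose $\T'$ exists. A left rotation in $G$ acts trivially on $E_R$. Hence it lies
in $\ker\theta$ and fixes the left axis of $\T'$ pointwise. If $\chi\ne1$, there
is such a rotation that fixes only the left axis of $\T$, and so $\theta=\chi$.
Likewise, $\psi\ne1$ implies $\theta=\psi$. As $\chi\ne\psi$, one of them is
trivial. By symmetry we need only consider $\psi=1$, which is the chiral type
$\grp{\bs}$.

For this type, $\T'$ exists if and only if $\chi$ is a right sign. Since the
trivial sign is also a right sign, this means that $R=C_2$ and that $\ker\chi$ is
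the kernel of the action on $E_R$. In other words:
\begin{enumerate}
\item[(i)] all translations in $G$ have the form $[l,\pm1]$, and
\item[(ii)] one, and then every, other element has the form $[l,\pm i]$.
\end{enumerate}
By \eqref{translation}, (i) says that $x-y$ is an integer on $\Lambda$. So $n=2$ in
the rectangular case and $n=1$ in the rhombic case. An element outside $\ker\chi$
has the form $g=[l,e^{i\beta}]$ with $l$ pure, so (ii) says that $g^2=\id$. For the
letter $\mathbf m$, a reflection of the torus satisfies this. For the letter
$\mathbf g$ it fails, since Lemma~\ref{lattice} gives a $g$ whose square is the
translation by $(\frac1n,-\frac1n)=(\frac12,-\frac12)$. This yields \eqref{extra}
and proves Claim~3.

\medskip
Now, if $G$ has tori of kind A, they have a common entry by Lemma~\ref{unique}. It
is retained, and by Claims 1 and 3 no other entry is. If $G$ has a torus of kind B
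but none of kind A, we apply Claims 2 and~3. If all tori are of kind C, the
retained entries are those of the principal tori, by Claim~3. There is exactly one
such entry, by Lemmas~\ref{unique} and~\ref{exists}.
\end{proof}

\section{The polyhedral groups}\label{sec:polyhedral}

From now on, $L$ and $R$ are both Platonic. The first two steps also cover the
axial groups.

\subsection{The eight cores}

The \emph{core} of a finite group is the subgroup generated by its elements of odd
order. It is normal, the quotient is a 2-group, and a surjective homomorphism maps
core onto core. The cores of $T,O,I$ are $T,T,I$.

The core $K$ of $G$ lies in $G^+$, and each of its left and right groups is $T$ or
$I$. Moreover, $K$ is the core of $\pm K=\pi^{-1}(\pi(K))$. So $K$ is determined by
$\pi(K)$, and a transformation normalizes $K$ as soon as it normalizes $\pi(K)$.

\begin{table}[htb]
\centering\small
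\begin{tabular}{|c|l|r|l|l|l|}
\hline
 & $K$ & $|K|$ & $\pi(K)$ & $\pi(N^+)$ & $N/K$\\\hline
1 & $\pm[I\times I]$ & 7200 & $I\times I$ & $I\times I$ & $\langle{*}\rangle\cong C_2$\\
2 & $\pm[I\times T]$ & 1440 & $I\times T$ & $I\times O$ & $\langle\rho\rangle\cong C_2$\\
3 & $\pm[T\times I]$ & 1440 & $T\times I$ & $O\times I$ & $\langle\lambda\rangle\cong C_2$\\
4 & $\pm[T\times T]$ & 288 & $T\times T$ & $O\times O$
  & $\langle\lambda,\rho,{*}\rangle\cong D_8$\\
5 & $\pm\frac13[T\times T]$ & 96 & $\{(a,b)\in T^2\mid aV=bV\}$
  & $\{(a,b)\in O^2\mid aT=bT\}$ & $C_3\rtimes\langle\delta,{*}\rangle$\\
6 & $+\frac1{60}[I\times\overline I]$ & 60 & $\{(a,a^\dagger)\mid a\in I\}$ & $\pi(K)$
  & $\langle-\id,{*}\rangle\cong C_2^2$\\\hline
7 & $+\frac1{60}[I\times I]$ & 60 & $\{(a,a)\mid a\in I\}$ & $\pi(K)$
  & $\langle-\id,{*}\rangle\cong C_2^2$\\
8 & $+\frac1{12}[T\times T]$ & 12 & $\{(a,a)\mid a\in T\}$ & $\{(a,a)\mid a\in O\}$
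  & $\langle-\id,{*},\delta\rangle\cong C_2^3$\\\hline
\end{tabular}
\caption{The cores $K$ and their normalizers $N$ in $\Orth(4)$. Here
$\lambda=[o,1]$, $\rho=[1,o]$ and $\delta=[o,o]$, where $o=(1+i)/\sqrt2$, so that
$[o]\in O\setminus T$.}
\label{tab:cores}
\end{table}

\begin{lemma}\label{cores}
Up to rotations, there are exactly eight cores $K$. They and their normalizers are
given in Table~\ref{tab:cores}.
\end{lemma}
\begin{proof}
Apply \eqref{goursat} to $K$. The quotients of $T$ are $1,C_3,T$, and those of $I$
are $1,I$. The trivial quotient gives rows 1--4. For the quotients $C_3$ and $T$,
all choices of $\Phi$ are conjugate, which gives rows 5 and~8. For the quotient
$I$ there are two classes, inner and outer, which gives rows 7 and~6. All eight
groups $\pi(K)$ are generated by elements of order~3, so all occur.

In rows 1--5, $-\id\in K$ by \eqref{diploid}. In rows 7 and 8, $K$ consists of the
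maps $[l,l]$ with $[l]$ in $I$ or $T$, and its fixed vectors form the real line.
For row~6, consider the rotation group $A_5$ of the regular 4-simplex. It is
simple, it is its own core, and it does not contain $-\id$. Its left and right
groups are $1$ or $I$, and by \eqref{diploid} neither is trivial. It has order 60
and no nonzero fixed vector, so it is the group in row~6. This gives all orders
$|K|$.

A pair $(a,b)$ that normalizes $\pi(K)$ normalizes both projections. In rows 1--4
this is sufficient. In row~5, $a$ and $b$ must also act in the same way on $T/V$,
which means $aT=bT$. In rows 6--8, $a$ determines $b$, because the centralizers of
$T$ and $I$ are trivial. This gives $\pi(N^+)$, and $N^+$ is its full preimage. In
rows 2 and 3, $N$ is chiral because $T\not\cong I$. In the other rows, ${*}\in N$.

The last column follows, since $\lambda^2,\rho^2,\delta^2$ lie in $K$ in the rows
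where $\lambda,\rho,\delta$ appear, and $*$ exchanges $\lambda$ with $\rho$ and
commutes with $\delta$. In row~5, the normal subgroup $C_3$ is
$\pm[T\times T]/K$, and $\langle\delta,{*}\rangle\cong C_2^2$.
\end{proof}

\subsection{The groups with a given core}

\begin{proposition}\label{prop:46}
Up to rotations, the numbers of point groups with the cores in rows 1--8 are
$2,2,2,9,5,5,5,16$.
\end{proposition}
\begin{proof}
A group $G$ has core $K$ if and only if $K\le G\le N$ and $G/K$ is a 2-group. A
rotation that conjugates one such group to another normalizes $K$. So we count the
2-subgroups of $N/K$ up to conjugation by $N^+/K$.

The abelian groups $C_2$, $C_2^2$ and $C_2^3$ have 2, 5 and 16 subgroups. This
settles all rows except 4 and~5.

In row~4, $D_8$ has ten subgroups. Five lie in the abelian group
$N^+/K=\langle\lambda,\rho\rangle$, and three more are normal. The remaining two,
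$\langle{*}\rangle$ and $\langle{*}\delta\rangle$, are conjugate under $\rho$. This
leaves nine classes.

In row~5, by Sylow's theorem, every 2-subgroup is conjugate under $C_3\le N^+/K$ to
one of the five subgroups of $\langle\delta,{*}\rangle$. These are not conjugate to
each other, since they have different images in the abelian quotient by $C_3$.
\end{proof}

A core has no subgroup of index 2, so it fixes each of its invariant lines
pointwise. The cores in rows 1--6 have no nonzero fixed vector. Hence the 25 groups
with these cores are polyhedral. Table~\ref{tab:polyhedral} gives their
Conway--Smith names.

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|ll|ll|ll|}
\hline
core & $G/K$ & $G$ & $G/K$ & $G$ & $G/K$ & $G$\\\hline
1 & $1$ & $\pm[I\times I]$ & $\langle{*}\rangle$ & $\pm[I\times I]\cdot2$ & & \\\hline
2 & $1$ & $\pm[I\times T]$ & $\langle\rho\rangle$ & $\pm[I\times O]$ & & \\\hline
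3 & $1$ & $\pm[T\times I]$ & $\langle\lambda\rangle$ & $\pm[O\times I]$ & & \\\hline
4 & $1$ & $\pm[T\times T]$ & $\langle\lambda\rangle$ & $\pm[O\times T]$
  & $\langle\rho\rangle$ & $\pm[T\times O]$\\
 & $\langle\delta\rangle$ & $\pm\frac12[O\times O]$
 & $\langle\lambda,\rho\rangle$ & $\pm[O\times O]$
 & $\langle{*}\rangle$ & $\pm[T\times T]\cdot2$\\
 & $\langle\delta,{*}\rangle$ & $\pm\frac12[O\times O]\cdot2$
 & $\langle{*}\rho\rangle$ & $\pm\frac12[O\times O]\cdot\bar2$
 & $\langle\lambda,\rho,{*}\rangle$ & $\pm[O\times O]\cdot2$\\\hline
5 & $1$ & $\pm\frac13[T\times T]$ & $\langle\delta\rangle$ & $\pm\frac16[O\times O]$
 & $\langle{*}\rangle$ & $\pm\frac13[T\times T]\cdot2$\\
 & $\langle{*}\delta\rangle$ & $\pm\frac13[T\times\overline T]\cdot2$
 & $\langle\delta,{*}\rangle$ & $\pm\frac16[O\times O]\cdot2$ & & \\\hline
6 & $1$ & $+\frac1{60}[I\times\overline I]$
 & $\langle-\id\rangle$ & $\pm\frac1{60}[I\times\overline I]$
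 & $\langle-{*}\rangle$ & $+\frac1{60}[I\times\overline I]\cdot2_1$\\
 & $\langle{*}\rangle$ & $+\frac1{60}[I\times\overline I]\cdot2_3$
 & $\langle-\id,{*}\rangle$ & $\pm\frac1{60}[I\times\overline I]\cdot2$ & & \\\hline
\end{tabular}
\caption{The 25 polyhedral groups. Cores 1--3 belong to the 600-cell, core 4 to the
24-cell, core 5 to the hypercube, and core 6 to the simplex. The group
$\pm\frac13[T\times\overline T]\cdot2$ takes its usual form after conjugation
by~$\rho$.}
\label{tab:polyhedral}
\end{table}

\section{The axial groups}\label{sec:axial}

The $5+16=21$ groups with cores 7 and 8 preserve the real line, which is the fixed
space of their core. So they are axial. It remains to sort them.

Let $\mu=-{*}$ be the reflection that reverses this line. Then
$N=N_3\times\langle\mu\rangle$, where $N_3\le\Orth(3)$ acts only on the pure
quaternions, on which $*$ is the central inversion. The quotient $N_3/K$ is
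$\langle{*}\rangle$ in row~7 and $\langle{*},\delta\rangle$ in row~8. Their $2+5$
subgroups give seven possibilities for the projection $G_3$ of $G$ to $N_3$:
\begin{itemize}
\item in row~7, the subgroups $1$ and $\langle{*}\rangle$ give $+I$ and $\pm I$;
\item in row~8, the subgroups $1$, $\langle{*}\rangle$, $\langle\delta\rangle$,
  $\langle{*}\delta\rangle$, $\langle{*},\delta\rangle$ give $+T$, $\pm T$, $+O$,
  $TO$, $\pm O$.
\end{itemize}
A subgroup of $N$ with projection $G_3$ has one of three forms:
\begin{itemize}
\item $G_3$ itself. These are the 7 \emph{pyramidal} groups.
\item $G_3\times\langle\mu\rangle$. These are the 7 \emph{prismatic} groups.
\item $H\cup\mu(G_3\setminus H)$, where $H$ has index 2 in $G_3$ and therefore
  contains $K$. These are the 7 \emph{hybrid} groups: $+I$ in $\pm I$; $+T$ in each
  of $\pm T$, $+O$, $TO$; and each of $\pm T$, $+O$, $TO$ in $\pm O$.
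\end{itemize}
Together with Propositions \ref{prop:tubical}, \ref{prop:pairs}, \ref{prop:dup}
and~\ref{prop:46}, this proves Theorem~\ref{main}. \qed

\end{document}
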